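\documentclass[11pt]{article}
\usepackage[a4paper,width=160mm,height=250mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\D{\mathcal{D}}
\newcommand\N{\mathbb{N}}
\newcommand\link{\rightsquigarrow}
\newcommand\eps{\varepsilon}
\newcommand\half{\tfrac12}

\begin{document}

\title{Partial metrics beyond ultrametrics: a non-transitive Moore space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
{\bf Abstract.} A partial metric space carries two natural topologies. One comes from viewing it as a quantaloid-enriched category, and Hofmann and Stubbe showed that it is always metrisable. The other is Matthews' topology of open balls. For an ordinary metric the two agree, and Stone's paracompactness theorem implies that they are induced by a generalised ultrametric: enrichment in a locale suffices to produce them. We show that Stone's theorem, in this form, fails for partial metrics. Working in ZFC, we construct a bounded, complete partial metric space whose ball topology is a Moore space with no $\sigma$-interior-preserving base. This also answers, in the negative, two long-standing questions on quasi-uniform spaces: whether every quasi-metrisable Moore space is non-archimedeanly quasi-metrisable, and whether every Moore space is transitive. A variant gives a completely regular counterexample to both. We conclude with applications to domains of formal balls and to partial categories over continuous $t$-norms.
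}\end{quote}

\section{Introduction}

A function $d\colon X\times X\to[0,\infty]$ that vanishes on the diagonal may be asked to satisfy either of two triangular inequalities:

\smallskip
[T] $d(x,y)+d(y,z)\geq d(x,z)$,

[U] $d(x,y)\vee d(y,z)\geq d(x,z)$.

\smallskip\noindent
In Lawvere's reading \cite{law73}, the first makes $X$ a category enriched in the quantale $R=([0,\infty]^{\sf op},+,0)$, and the second makes it a category enriched in the underlying locale $R_H$. Either way the open balls generate a topology. Call a topology {\em ultrametrisable} if it arises from [U]. No symmetry is required here; for $T_1$ spaces the traditional name is {\em non-archimedeanly quasi-metrisable}.

When does addition produce a topology that the locale cannot? Never for a symmetric $d$: this follows from Stone's theorem \cite{sto48}. Without symmetry it can happen, as Kofner showed \cite{kof73}. But Kofner's plane is not a Moore space, and for these closest relatives of metric spaces two questions have remained:

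\smallskip
[Q1] Is every quasi-metrisable Moore space ultrametrisable?

[Q2] Is every Moore space transitive?

\smallskip\noindent
The first goes back to Junnila \cite{jun78a}. The second belongs to the theory of transitive spaces of Fletcher and Lindgren \cite{fl82}, and a positive answer to it would settle the first. For background see the surveys \cite{kof80b,kun01}. To our knowledge, both have been open until now.

Matthews' partial metrics \cite{mat94} are another close relative of metrics. They keep symmetry but allow non-zero self-distances, and they are symmetric categories enriched in the quantaloid $\D(R)$ of diagonals in $R$ \cite{hk11,stu14}. Hofmann and Stubbe \cite{hs18} compared the four bases $R_H$, $R$, $\D(R_H)$ and $\D(R)$, and attached a categorical closure to every quantaloid-enriched category. For partial metrics that closure turned out to yield only metrisable topologies. If enrichment in $\D(R)$ is to give something new, it must therefore be sought in the ball topology, and the question becomes whether Stone's theorem survives the passage from $R$ to $\D(R)$:

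\smallskip
[Q3] Is the ball topology of every partial metric ultrametrisable?

\smallskip\noindent
We answer all three questions in the negative, with a single space. {\em There is a partial metric, in the strict sense of Matthews, on a set of cardinality $2^{\aleph_0}$, which is bounded and complete, and whose ball topology is a Moore space that is neither ultrametrisable nor transitive} (Theorem \ref{main}).

The paper is laid out as follows. Section \ref{prelim} fixes terminology and restates ultrametrisability in terms of transitive neighbournets. In Section \ref{space} we define a partial metric on a set of infinite words, together with an auxiliary quasi-metric. In Section \ref{topology} we identify the categorical topology and prove that both ball topologies are Moore spaces. Section \ref{failure} contains the main argument. Every transitive neighbournet overshoots the distance function in small cylinders, and we show that the excess in two halves of a cylinder can be added up without loss, so that it persists at the largest scale. We close with two examples, on formal balls and on $t$-norms.

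The closest earlier results are the following. Besides his plane, Kofner \cite{kof80a} constructed quasi-metric spaces that are not $\sigma$-orthocompact, and K\"unzi and Watson \cite{kw99} gave a combinatorial analogue of the plane. K\"unzi and Vajner \cite{kv94} studied which topologies come from partial metrics. They proved that a $\sigma$-disjoint base is sufficient (for $T_0$ spaces) and that quasi-developability is necessary. Kofner's plane contains the Sorgenfrey line, so it is not quasi-developable and cannot decide any of our three questions. Two devices below are borrowed. Our ``keys'' are the usual almost disjoint family of branches in the binary tree. And providing a limit point for every choice of points in countably many copies of a space, so as to defeat countably many neighbournets at once, is in the spirit of \cite{kof80a}.

\section{Preliminaries, on balls and neighbournets}\label{prelim}

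\subsection{Four bases of enrichment, two topologies}

We use the terminology of \cite{hs18}, but only in its elementary form. A {\em generalised metric} (an $R$-category) is a function $d\colon X\times X\to[0,\infty]$ with $d(x,x)=0$ satisfying [T]. It is a {\em generalised ultrametric} (an $R_H$-category) if it satisfies [U], and a {\em quasi-metric} if it is finite and vanishes only on the diagonal. Its {\em ball topology} has as a base the sets
$$B(x,\eps)=\{y\in X\mid d(x,y)<\eps\}.$$

A {\em generalised partial metric} (a $\D(R)$-category) is a function $p\colon X\times X\to[0,\infty]$ with
$$p(x,y)\geq p(x,x)\vee p(y,y)\quad\text{and}\quad p(x,y)-p(y,y)+p(y,z)\geq p(x,z).$$
We always suppose that self-distances are finite. If moreover $p$ satisfies [U], it is a {\em generalised partial ultrametric} (a $\D(R_H)$-category). A {\em partial metric} \cite{mat94} is a finite, symmetric generalised partial metric for which $p(x,x)=p(x,y)=p(y,y)$ implies $x=y$.

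A generalised partial metric $p$ determines the generalised metric $d(x,y)=p(x,y)-p(x,x)$, and the {\em ball topology of $p$} is by definition that of $d$. The {\em categorical topology of $p$} is the topology of the symmetrisation $d(x,y)\vee d(y,x)$, see \cite[Section 5.1]{hs18}. A sequence $(x_n)_n$ is {\em Cauchy} if $p(x_n,x_m)$ has a finite limit as $n,m\to\infty$. We call $p$ {\em complete} if every Cauchy sequence converges in the categorical topology; this is the sequential Cauchy completeness of \cite{hs18}.

Finally, a space is {\em developable} if it has open covers $(\mathcal G_n)_n$ such that, for each point $y$, the sets $\bigcup\{G\in\mathcal G_n\mid y\in G\}$ form a neighbourhood base at $y$. A {\em Moore space} is a regular, developable $T_1$ space.

\subsection{Transitive neighbournets}

A {\em transitive neighbournet} \cite{jun78b} on a topological space assigns to each point $x$ a neighbourhood $T(x)$, in such a way that $y\in T(x)$ implies $T(y)\subseteq T(x)$. Each $T(x)$ is then open. A family of open sets is {\em interior-preserving} if each subfamily has an open intersection, and {\em $\sigma$-interior-preserving} if it is a countable union of such families. Apart from its second item, the next statement is classical \cite{kof73,fl82}.

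\begin{definition}\label{ultra}
A topological space $X$ is {\bf ultrametrisable} if it satisfies the following equivalent conditions:
\begin{enumerate}
\item its topology is the ball topology of a generalised ultrametric,
\item its topology is the ball topology of a generalised partial ultrametric,
\item it has transitive neighbournets $(T_n)_n$ such that $(T_n(x))_n$ is a neighbourhood base at each $x$,
\item it has a $\sigma$-interior-preserving base.
\end{enumerate}
\end{definition}
\begin{proof}[Proof of the equivalences]
Clearly (1) implies (2). Given a generalised partial ultrametric $p$ and a rational number $q$, put $T_q(x)=\{y\mid p(x,y)<q\}$ if $p(x,x)<q$, and $T_q(x)=X$ otherwise. These neighbournets witness (3). Given (3), we may suppose that the $T_n$ decrease and that $T_0(x)=X$; then $d(x,y)=\inf\{2^{-n}\mid y\in T_n(x)\}$ witnesses (1). Each family $\{T_n(x)\mid x\in X\}$ is interior-preserving, so (3) implies (4). For the converse, let $T_n(x)$ be the intersection of those members of the $n$-th family that contain $x$.
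\end{proof}

This property passes to subspaces. It holds for every space with a $\sigma$-point-finite base, and hence, by Stone's theorem, for every metric space.

A space is {\em transitive} if its finest compatible quasi-uniformity has a base of transitive entourages \cite{fl82}. If the ball topology of a quasi-metric $d$ is transitive, then each entourage $\{(x,y)\mid d(x,y)<2^{-n}\}$ contains a transitive neighbournet, so the space is ultrametrisable. A space is {\em $\sigma$-orthocompact} if each open cover has a $\sigma$-interior-preserving open refinement. By refining the covers $\mathcal G_n$ one sees that a developable $\sigma$-orthocompact space is ultrametrisable too.

\section{A partial metric on infinite words}\label{space}

\subsection{Tickets, plans, links}

Our alphabet is the disjoint union $\Lambda$ of the set $K=\N=\{0,1,2,\dots\}$ of {\em tickets} and the set $P=\{0,1\}^{\N}$ of {\em plans}. From now on
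$$X=\Lambda^{\N},$$
a set of cardinality $2^{\aleph_0}$. We call the points of $E=K^{\N}\subseteq X$ {\em exits}, and the points of $S=P^{\N}\subseteq X$ {\em schedules}. A {\em word} is a finite sequence of letters, and concatenation is written by juxtaposition. We write $x|k=x_0\dots x_{k-1}$, and $[u]=\{ux\mid x\in X\}$ for the cylinder of a word $u$. The {\em level} of a pair of distinct points $x,y$ is the least $i$ with $x_i\neq y_i$. Putting $\beta(x,y)=2^{-i}$ defines a complete symmetric ultrametric $\beta$ on $X$.

Give each ticket $t$ a {\em precision} $n(t)\in\N$, an {\em anchor} $a(t)\in E$ and a {\em key} $h(t)\in\{0,1\}^{n(t)}$. We do so in such a way that, for every $n$, each pair in the countable set $K^n\times\{0,1\}^n$ equals $(a(t)|n,h(t))$ for some $t\geq2$ of precision $n$. A plan $\varphi$ {\em accepts} $t$ if $t\geq2$ and $h(t)$ is an initial segment of $\varphi$. Thus:
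\begin{itemize}
\item[(A1)] for all $\varphi\in P$, $e\in E$ and $n\in\N$, the plan $\varphi$ accepts some $t$ with $n(t)=n$ and $a(t)|n=e|n$;
\item[(A2)] the tickets accepted by both of two distinct plans have bounded precision;
\item[(A3)] no plan accepts $0$ or $1$.
\end{itemize}
Since $X^K$ has cardinality $2^{\aleph_0}$, we can also fix a surjection $P\to X^K$, which we write as $\varphi\mapsto(\varphi[t])_{t\in K}$. That is:
\begin{itemize}
\item[(A4)] for every family $(z_t)_{t\in K}$ in $X$ there is a plan $\varphi$ with $\varphi[t]=z_t$ for all $t$.
\end{itemize}

A schedule determines one point for each ticket, as follows.

\begin{definition}\label{entrance}
Let $H=H_0H_1\dots$ be a schedule and $t$ a ticket. If $H_k[t]$ begins with a ticket for some $k$, take the least such $k$ and put
$$H*t=(H|k)\,H_k[t].$$
Otherwise put $H*t=H$. We call $H*t$ the {\bf entrance} that $H$ assigns to $t$.
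\end{definition}

The {\em owner} $s(u)$ of a word $u$ is the last ticket occurring in $u$, or $0$ if there is none.

\begin{definition}\label{links}
Let $u$ be a word, $\varphi$ a plan such that $H=\varphi[s(u)]$ is a schedule, and $t$ a ticket accepted by $\varphi$. Then we declare a {\bf link}
$$u\,\varphi\,a(t)\ \link\ u\,t\,(H*t).$$
Its level is the length of $u$, and its {\bf precision} is $n(t)$.
\end{definition}

For a ticket $s$ we write $x\link_s y$ when $sx\link sy$. The links inside a cylinder depend only on its owner:
\begin{equation}\label{owner}
ux\link uy\iff x\link_{s(u)}y.
\end{equation}
In particular, $\link_0$ is $\link$.

Next we define the {\em time} and the {\em weight} of a point:
$$\tau(x)=\sum_{i:\,x_i\in P}2^{-i-1},\qquad w(x)=\tau(x)+\sum_{i:\,x_i\in P}3^{-i-1}.$$
Exits have time $0$ and schedules have time $1$. For a ticket $t$ and a plan $\varphi$ we have $\tau(tx)=\half\tau(x)$ and $\tau(\varphi x)=\half+\half\tau(x)$. Moreover $0\leq w\leq\frac32$, and
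\begin{equation}\label{lip}
|\tau(x)-\tau(y)|\leq\beta(x,y),\qquad |w(x)-w(y)|\leq2\beta(x,y).
\end{equation}

\begin{lemma}\label{basic}
Let $H,H'$ be schedules and $t$ a ticket.
\begin{enumerate}
\item If the first ticket in $x$ is $x_k$, then $2^{-k}\leq2(1-\tau(x))$.
\item $\beta(H*t,H)\leq2(1-\tau(H*t))$.
\item If $H|k=H'|k$, then either $H*t=H'*t$ or both of these points begin with $H|k$.
\item If $x\link y$ has level $i$, then $\tau(x)\geq\tau(y)$ and $w(x)-w(y)\geq\tau(x)-\tau(y)+\half3^{-i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The term $2^{-k-1}$ is missing from $\tau(x)$. (2) This follows from (1), unless $H*t=H$, in which case it is trivial. (3) The first alternative holds if $H_j[t]$ begins with a ticket for some $j<k$, and the second holds otherwise. (4) The letter $x_i$ is a plan and all later letters of $x$ are tickets, whereas $y_i$ is a ticket. Now use $\sum_{j>i}2^{-j-1}=2^{-i-1}$ and $\sum_{j>i}3^{-j-1}=\half3^{-i-1}$.
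\end{proof}

The reason for using schedules is the following. For a quasi-metric it would suffice to let a plan choose its entrances independently of each other. But the symmetry of a partial metric forces us to allow travel backwards along a link, and this is cheap when the link spans little time. By (2), the entrances at the end of such links all share a long initial segment of the schedule, and by (3) that segment nearly determines every other entrance. This will prevent backward steps from creating shortcuts.

\subsection{Paths and their cost}

We allow three kinds of {\em step} from a point $x$ to a point $y\neq x$:
\begin{itemize}
\item a {\em jump}, available for all $x\neq y$, of cost $5\beta(x,y)+w(y)-w(x)$;
\item a {\em forward step}, if $x\link y$ is a link of precision $n$, of cost $2^{-n}$;
\item a {\em backward step}, if $y\link x$ is a link of precision $n$, of cost $2^{-n}+2(w(y)-w(x))$.
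\end{itemize}
By \eqref{lip} a jump costs between $3\beta(x,y)$ and $7\beta(x,y)$. By Lemma \ref{basic}(4) a backward step of level $i$ costs at least $3^{-i-1}$. A {\em path} is a finite, possibly empty, sequence of consecutive steps, and its cost is the sum of their costs.

\begin{definition}\label{distances}
Let $d(x,y)$ be the infimum of the costs of all paths from $x$ to $y$, and put
$$p(x,y)=d(x,y)+2w(x).$$
Let $d'$ be defined like $d$, except that backward steps are forbidden and a jump from $x$ to $y$ costs $3\beta(x,y)$.
\end{definition}

Both $d$ and $d'$ are generalised metrics. The second is needed only to obtain a completely regular example. {\em The letter $\delta$ will stand for either of them}, with paths and costs understood accordingly.

Call a path {\em $(k,N)$-fine} if each of its steps of level less than $k$ is a forward step of precision at least $N$.

\begin{lemma}\label{costs}
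The following hold for $\delta\in\{d,d'\}$.
\begin{enumerate}
\item $\delta\leq7\beta$. Hence every neighbourhood of $x$ contains $[x|k]$ for all large $k$.
\item A path of cost less than $\min(3^{-k},2^{-N})$ is $(k,N)$-fine.
\item Let $H=\varphi[s(u)]$ be a schedule, $e$ an exit and $U$ a neighbourhood of $u\varphi e$. For all large $n$ there is a ticket $t$ with $n(t)=n$, $a(t)|n=e|n$ and $ut(H*t)\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use a single jump. For (2), note that jumps and backward steps of level less than $k$ cost at least $3^{-k}$. For (3), take $t$ from (A1). Passing through $u\varphi a(t)$ shows that $\delta(u\varphi e,ut(H*t))\leq7\cdot2^{-n}+2^{-n}$.
\end{proof}

\begin{proposition}\label{ispartial}
The function $p$ is a symmetric generalised partial metric with values in $[0,10]$, and $p(x,y)-p(x,x)=d(x,y)$.
\end{proposition}
\begin{proof}
Every step from $x$ to $y$ can be reversed, and its cost minus the cost of its reverse is $2w(y)-2w(x)$. By telescoping, the same holds for paths. So $d(x,y)+2w(x)=d(y,x)+2w(y)$, and $p$ is symmetric. Since $p(x,x)=2w(x)$, the other axioms follow from $d\geq0$ and the triangular inequality for $d$. Finally $d\leq7$ and $2w\leq3$.
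\end{proof}

\section{Topology from paths}\label{topology}

\subsection{Developability and completeness}

A point can have forward steps of arbitrarily small cost leaving it at a fixed level. But the cost of a forward step arriving at a point is written in the letters of that point. This asymmetry gives developability.

\begin{proposition}\label{developable}
For every $y\in X$ and $k\in\N$ there is an $r>0$ such that $\delta(x,y)<r$ implies $x|k=y|k$. Consequently $\delta$ is a quasi-metric, and its ball topology is $T_1$ and developable.
\end{proposition}
\begin{proof}
Let $N$ exceed the precisions of all tickets among $y_0,\dots,y_{k-1}$, and put $r=\min(3^{-k},2^{-N})$. If $\delta(x,y)<r$, there is a $(k,N)$-fine path from $x$ to $y$. Suppose it has a step of level less than $k$, and let $i$ be the level of the last such step. This is a forward step ending in $[y|k]$, so its precision is $n(y_i)<N$, a contradiction. Thus $x|k=y|k$. In particular $\delta(x,y)=0$ implies $x=y$.

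Let $\mathcal G_n$ be the cover by all balls of radius $2^{-n}$. Given $y$ and $\eps>0$, choose $k$ with $7\cdot2^{-k}<\eps/2$, then $r$ as above, and then $n$ with $2^{-n}\leq\min(r,\eps/2)$. If $y\in B(x,2^{-n})$, then $x|k=y|k$, so $\delta(y,x)<\eps/2$ and $B(x,2^{-n})\subseteq B(y,\eps)$.
\end{proof}

\begin{proposition}\label{complete}
The function $p$ is a complete partial metric, and its categorical topology is the topology of $\beta$.
\end{proposition}
\begin{proof}
By Propositions \ref{ispartial} and \ref{developable}, $p$ is a partial metric. Suppose that $d(x,y)\vee d(y,x)<3^{-k}$. Then there is a closed $(k,0)$-fine path through $x$ and $y$. If it has steps of level less than $k$, let $i$ be the least level that occurs. The letter in position $i$ is then changed only by forward steps of level $i$, each of which turns it from a plan into a ticket. This is impossible on a closed path, so $x|k=y|k$.

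Together with $d\leq7\beta$, this shows that the symmetrisation of $d$ is uniformly equivalent to $\beta$. A Cauchy sequence for $p$ satisfies $d(x_n,x_m)\to0$ as $n,m\to\infty$. It is therefore Cauchy for $\beta$, and converges.
\end{proof}

\subsection{Regularity}

The keys ensure that a path which ends close to a point $z$ must have passed by $z$ first.

\begin{lemma}\label{paths}
For all $x,z\in X$ and $k\in\N$ there is an $N$ with the following property. Let $\pi$ be a path starting at $x$ with no backward step of level less than $k$, and let $\pi'$ be a $(k,N)$-fine path starting at $z$. If their endpoints have the same first $k$ letters, then either $\pi$ visits $[z|k]$, or $\pi$ contains a jump from some $x'$ to some $x''$ with $\beta(x',z)\leq\beta(x',x'')$.
\end{lemma}
\begin{proof}
Fix $k$. By downward induction on $i=k,\dots,0$ we prove the statement for points $x,z$ and paths $\pi,\pi'$ that lie in a cylinder $[u]$, where $u$ has length $i$. The case $i=0$ is the lemma, and for $i=k$ we already have $x\in[z|k]$.

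Let $i<k$. All steps within $[u]$ have level at least $i$. A jump of level $i$ in $\pi$ satisfies the second alternative, so suppose there is none. Then all steps of level $i$ in $\pi$ and $\pi'$ are forward steps. As these turn the letter in position $i$ from a plan into a ticket, each path has at most one. Note also that both paths end with the same letter in position $i$.

Suppose first that $x_i=z_i$, and take the $N$ which the induction hypothesis provides for $x,z\in[ux_i]$. If neither path has a step of level $i$, that hypothesis applies directly. Otherwise $x_i$ is a plan and the final letter in position $i$ is a ticket $t$. Both paths then have a step of level $i$, and both steps start at $ux_ia(t)$. We apply the induction hypothesis to the parts of $\pi$ and $\pi'$ that precede these steps.

Now suppose that $x_i\neq z_i$. If $\pi'$ has a step of level $i$, then $z_i$ is a plan that accepts the final ticket $t$ in position $i$, and $n(t)\geq N$. Following $\pi$, we see that either $x_i=t$, or $x_i$ is another plan accepting $t$. By (A2) this bounds $n(t)$ in terms of $x_i$ and $z_i$. So if $N$ is large enough, $\pi'$ stays in $[uz_i]$. Then $\pi$ must enter $[uz_i]$ by a forward step of level $i$. This step lands at
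$$x^*=u\,z_i\,(x_i[s(u)]*z_i),$$
a point that does not depend on the paths. We enlarge $N$ so that it also serves for $x^*,z\in[uz_i]$, and apply the induction hypothesis to $\pi'$ and the part of $\pi$ that follows this step.
\end{proof}

\begin{proposition}\label{regular}
The ball topology of $d$ is regular, and that of $d'$ is completely regular. Hence both are Moore spaces.
\end{proposition}
\begin{proof}
Consider $d$ first. Let $z$ lie in the closure of $B(x,3^{-k})$, and take $N$ from Lemma \ref{paths}. There is a $y$ with $d(x,y)<3^{-k}$ and $d(z,y)<\min(3^{-k},2^{-N})$. So we find a $(k,0)$-fine path $\pi$ from $x$ to $y$ of cost less than $3^{-k}$, and a $(k,N)$-fine path from $z$ to $y$. All jumps of $\pi$ have level at least $k$, so in either alternative of the lemma $\pi$ visits $[z|k]$. Therefore
$$\overline{B(x,3^{-k})}\subseteq B(x,3^{-k}+7\cdot2^{-k})$$
for all $x$ and $k$, which proves regularity.

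For $d'$ it suffices to show that each function $d'(x,-)$ is continuous. It is upper semicontinuous because balls are open. Given $z$ and $k$, take $N$ from Lemma \ref{paths} and let $d'(z,y)<\min(3^{-k},2^{-N})$. The lemma applies to every path $\pi$ from $x$ to $y$ without backward steps. In the first alternative we can leave $\pi$ at a point of $[z|k]$ and reach $z$ at an extra cost of at most $3\cdot2^{-k}$. In the second we can go from $x'$ to $z$ instead of $x''$, at no extra cost. Hence $d'(x,z)\leq d'(x,y)+3\cdot2^{-k}$, and $d'(x,-)$ is lower semicontinuous at $z$.
\end{proof}

\section{The failure of transitivity}\label{failure}

\subsection{Gauges \dots}

To bound distances from below we need functions that drop by at most the cost of any step. We use a class of such functions that can be assembled from cylinders with no loss in the constants.

\begin{definition}\label{gauge}
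Let $s$ be a ticket. An {\bf $s$-gauge} is a function $f\colon X\to[0,1]$ such that
\begin{itemize}
\item[\rm(G1)] $|f(x)-f(y)|\leq3\beta(x,y)$ for all $x,y$,
\item[\rm(G2)] $|f(x)-f(y)|\leq2^{-k}$ whenever $x|k=y|k$ and this word consists of plans,
\item[\rm(G3)] $0\leq f(y)-f(x)\leq2(\tau(x)-\tau(y))$ whenever $x\link_s y$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lower}
Every $0$-gauge $f$ satisfies $f(x)-f(y)\leq\delta(x,y)$.
\end{lemma}
\begin{proof}
It suffices to compare $f(x)-f(y)$ with the cost of one step from $x$ to $y$. For a jump use (G1), and for a forward step use the first inequality in (G3). For a backward step, (G3) and Lemma \ref{basic}(4) give $f(x)-f(y)\leq2(\tau(y)-\tau(x))\leq2(w(y)-w(x))$.
\end{proof}

\begin{example}\label{indicator}
Constant functions $X\to[0,1]$ are $s$-gauges for every $s$. So is the indicator function of $X\setminus[b]$, for each ticket $b\in\{0,1\}$. Indeed, it depends only on the first letter, and by (A3) it is constant along $\link_s$.
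\end{example}

The next lemma extends a function on schedules to all of $X$, in such a way that the extension forgets the schedule only gradually as time decreases.

\begin{lemma}\label{forget}
Let $F\colon S\to[0,1]$ satisfy $|F(H)-F(H')|\leq\beta(H,H')$. There is a function $g\colon X\to[0,1]$ that satisfies {\rm(G1)}, satisfies {\rm(G3)} for every $s$, and is such that
\begin{equation}\label{sandwich}
F(H)\leq g(H*t)\leq F(H)+2(1-\tau(H*t))
\end{equation}
for all schedules $H$ and all tickets $t$.
\end{lemma}
\begin{proof}
Put
$$c(x,H)=\max\{0,\ \beta(x,H)-2(1-\tau(x))\},\qquad g(x)=\sup_{H\in S}\big(F(H)-c(x,H)\big).$$
Clearly $g\leq1$. Each $x$ has a schedule $H$ with $c(x,H)=0$: take $H=x$ if $x\in S$, and otherwise, by Lemma \ref{basic}(1), any $H$ that agrees with $x$ before its first ticket. So $g\geq0$. By \eqref{lip} each $c(-,H)$ satisfies (G1), and hence so does $g$.

Let $x\link_sy$, say $x=v\varphi a(t)$ and $y=vty'$ with $v$ of length $i$. For (G3) it suffices to show that
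$$0\leq c(x,H)-c(y,H)\leq2(\tau(x)-\tau(y))\quad\text{for every }H\in S.$$
If $H\notin[v]$, this holds because $\beta(x,H)=\beta(y,H)$ and $\tau(x)\geq\tau(y)$. If $H\in[v]$, then $v$ consists of plans, so $\tau(x)=1-2^{-i-1}$. Both $\beta(x,H)$ and $\beta(y,H)$ are then at most $2^{-i}=2(1-\tau(x))\leq2(1-\tau(y))$, so that $c(x,H)=c(y,H)=0$.

Finally let $y=H*t$. Lemma \ref{basic}(2) says that $c(y,H)=0$, so $g(y)\geq F(H)$. For any schedule $H'$, the same lemma and the ultrametric inequality give
$$F(H')-F(H)\leq\beta(y,H)\vee\beta(y,H')\leq2(1-\tau(y))+c(y,H').$$
This is the upper bound in \eqref{sandwich}.
\end{proof}

\begin{proposition}\label{glue}
Let $s,t$ be tickets, $f_1$ an $s$-gauge and $f_2$ a $t$-gauge. There is an $s$-gauge $f$ such that
$$f(\varphi x)=\half f_1(x)+\half f_2(\varphi[s]*t)\qquad\text{and}\qquad f(tx)=\half f_1(a(t))+\half f_2(x)$$
for all $x\in X$ and all plans $\varphi$ for which $\varphi[s]$ is a schedule.
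\end{proposition}
\begin{proof}
Put $F(H)=f_2(H*t)$ for $H\in S$. By Lemma \ref{basic}(3), and (G2) for $f_2$, this function satisfies the hypothesis of Lemma \ref{forget}; let $g$ be as in that lemma. Complete the two prescribed formulas by
\begin{align*}
f(\varphi x)&=\half f_1(x)&&\text{for plans $\varphi$ with }\varphi[s]\notin S,\\
f(t'x)&=\half f_1(a(t'))+\half g(x)&&\text{for tickets }t'\neq t.
\end{align*}
Then $f$ takes values in $[0,1]$. For each letter $\lambda$, the function $x\mapsto f(\lambda x)$ differs by a constant from $\half f_1$ if $\lambda$ is a plan, from $\half f_2$ if $\lambda=t$, and from $\half g$ otherwise. This gives (G1) for points with the same first letter, and (G2) for $k\geq1$. The other cases of (G1) and (G2) follow from $0\leq f\leq1$.

For (G3), consider first a link $\lambda x\link_s\lambda y$. By \eqref{owner} we have $x\link_sy$ if $\lambda$ is a plan, and $x\link_\lambda y$ if $\lambda$ is a ticket. So (G3) holds at the pair $x,y$ for the relevant function $f_1$, $f_2$ or $g$. Prefixing $\lambda$ halves both the difference of the values and the difference of the times, so (G3) holds for $f$.

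The remaining links are of the form $\varphi a(t')\link_st'y$, where $H=\varphi[s]$ is a schedule and $y=H*t'$. For these,
$$2\big(\tau(\varphi a(t'))-\tau(t'y)\big)=1-\tau(y).$$
If $t'=t$, then $f$ has the same value at both ends. If $t'\neq t$, then
$$f(t'y)-f(\varphi a(t'))=\half\big(g(y)-F(H)\big),$$
and this lies between $0$ and $1-\tau(y)$ by \eqref{sandwich}.
\end{proof}

\subsection{\dots\ and escapes}

Throughout this subsection $T$ is a transitive neighbournet for the ball topology of $\delta$.

\begin{definition}\label{escape}
Let $u$ be a word. A point $x$ {\bf escapes at $u$} if for every $\eta>0$ there are an exit $e$ and an $s(u)$-gauge $f$ such that
$$ue\in T(ux)\quad\text{and}\quad f(x)-f(e)>1-\eta.$$
A schedule $H$ {\bf serves $u$} if, for every ticket $t$, the entrance $H*t$ escapes at $ut$.
\end{definition}

In sufficiently small cylinders, escape is automatic.

\begin{lemma}\label{small}
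For every $x\in X$ and all large $k$, the tail $x_kx_{k+1}\dots$ escapes at $x|k$.
\end{lemma}
\begin{proof}
For large $k$ we have $[x|k]\subseteq T(x)$. Choose a ticket $b\in\{0,1\}$ different from $x_k$. Take $e=bbb\dots$, and let $f$ be the indicator function of $X\setminus[b]$ from Example \ref{indicator}.
\end{proof}

Escapes in the two halves of a cylinder combine to an escape in the whole.

\begin{lemma}\label{add}
Let $\varphi$ be a plan such that $H=\varphi[s(u)]$ is a schedule serving $u$. If $x$ escapes at $u\varphi$, then $\varphi x$ escapes at $u$.
\end{lemma}
\begin{proof}
Write $s=s(u)=s(u\varphi)$ and let $\eta>0$. Choose an exit $e$ and an $s$-gauge $f_1$ with
$$u\varphi e\in T(u\varphi x)\quad\text{and}\quad f_1(x)-f_1(e)>1-\eta.$$
Apply Lemma \ref{costs}(3) to the neighbourhood $T(u\varphi e)$. Taking $n$ large and using (G1), we get a ticket $t$ such that, with $y=H*t$,
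$$uty\in T(u\varphi e)\quad\text{and}\quad f_1(x)-f_1(a(t))>1-\eta.$$
Since $y$ escapes at $ut$, there are an exit $e'$ and a $t$-gauge $f_2$ with
$$ute'\in T(uty)\quad\text{and}\quad f_2(y)-f_2(e')>1-\eta.$$
Now $te'$ is an exit, and $ute'\in T(u\varphi x)$ by transitivity. The $s$-gauge $f$ of Proposition \ref{glue} satisfies
\[f(\varphi x)-f(te')=\half\big(f_1(x)-f_1(a(t))\big)+\half\big(f_2(y)-f_2(e')\big)>1-\eta.\qedhere\]
\end{proof}

The depth at which Lemma \ref{small} applies need not be bounded over $X$, so a plain induction on the length of words is not available. We argue by well-foundedness instead.

\begin{proposition}\label{served}
Every word is served by some schedule.
\end{proposition}
\begin{proof}
Call a word $u$ {\em good} if some schedule serves $u$, or if some point that begins with a ticket escapes at $u$. We claim:
\begin{equation}\label{claim}
\text{if $utv$ is good for every ticket $t$ and every word $v$ of plans, then some schedule serves $u$.}
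\end{equation}
Here $v$ may be empty.

To prove this we build a schedule $H$ letter by letter. Suppose $H|k$ has been chosen, and put $u_{t,k}=ut(H|k)$. This is a good word with owner $t$. If some point that begins with a ticket escapes at $u_{t,k}$, let $z_t$ be such a point. Otherwise let $z_t$ be a schedule serving $u_{t,k}$. By (A4) we can choose a plan $H_k$ with $H_k[t]=z_t$ for all $t$.

Now fix a ticket $t$. If some $H_k[t]$ begins with a ticket, take the least such $k$ and put $x=H_k[t]$. If not, apply Lemma \ref{small} to the point $utH$, to find a $k$ such that $x=H_kH_{k+1}\dots$ escapes at $u_{t,k}$. In both cases:
\begin{itemize}
\item $H*t=(H|k)x$,
\item $x$ escapes at $u_{t,k}$,
\item for each $j<k$, the point $H_j[t]$ is a schedule serving $u_{t,j}$.
\end{itemize}
We apply Lemma \ref{add} to the word $u_{t,j}$ and the plan $H_j$, successively for $j=k-1,\dots,0$. It follows that $H*t$ escapes at $u_{t,0}=ut$. So $H$ serves $u$, and \eqref{claim} is proved.

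Suppose that some word $u_0$ is not good. By \eqref{claim} we can find words $u_1,u_2,\dots$, none of them good, such that each $u_{j+1}$ is $u_j$ followed by a ticket and finitely many plans. These words are initial segments of a single point of $X$. By Lemma \ref{small}, for large $j$ the tail of that point after $u_j$ escapes at $u_j$. This tail begins with a ticket, so $u_j$ is good, a contradiction. Hence all words are good, and \eqref{claim} applies to every $u$.
\end{proof}

\subsection{The theorem, and some consequences}

\begin{theorem}\label{main}
The set $X$, of cardinality $2^{\aleph_0}$, and the distances of Definition \ref{distances} have the following properties.
\begin{enumerate}
\item The function $p$ is a bounded, complete partial metric. Its categorical topology is that of the complete ultrametric $\beta$. Its ball topology, which is that of the quasi-metric $d$, is a Moore space.
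\item The ball topology of the quasi-metric $d'$ is a completely regular Moore space.
\item In either ball topology, for every sequence $(T_n)_n$ of transitive neighbournets there is a point $x$ such that $T_n(x)\not\subseteq B(x,\frac13)$ for all $n$.
\end{enumerate}
In particular, neither ball topology is ultrametrisable.
\end{theorem}
\begin{proof}
Propositions \ref{ispartial}, \ref{developable}, \ref{complete} and \ref{regular} give (1) and (2).

For (3), we may replace the $T_n$ by finite intersections and so suppose that they decrease. For each ticket $t$ the cylinder $[t]$ is open: a path of cost less than $\frac13$ is $(1,0)$-fine, and no forward step of level $0$ starts in $[t]$. We therefore get a transitive neighbournet by putting
$$T(z)=\begin{cases}T_{n(t)}(z)\cap[t]&\text{if $z$ begins with the ticket $t$,}\\ X&\text{if $z$ begins with a plan.}\end{cases}$$
By Proposition \ref{served}, some schedule $H$ serves the empty word with respect to $T$. Choose a plan $\varphi$ with $\varphi[0]=H$ and any exit $e$, and put $x=\varphi e$.

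Fix $n$. By Lemma \ref{costs}(3) there is a ticket $t$ with $n(t)\geq n$ such that $ty\in T_n(x)$, where $y=H*t$. Since $y$ escapes at $t$, there are an exit $e'$ and a $t$-gauge $f_2$ with $f_2(y)-f_2(e')>\frac23$ and
$$te'\in T(ty)\subseteq T_n(ty)\subseteq T_n(x).$$
Let $f$ be the $0$-gauge that Proposition \ref{glue} produces from $f_1=0$ and $f_2$. By Lemma \ref{lower},
$$\delta(x,te')\geq f(x)-f(te')=\half\big(f_2(y)-f_2(e')\big)>\tfrac13.$$
This proves (3), which rules out the third condition in Definition \ref{ultra}.
\end{proof}

With Definition \ref{ultra} and the remarks that follow it, we obtain the answers to [Q1], [Q2] and [Q3].

\begin{corollary}
There is a completely regular, quasi-metrisable Moore space which is not non-archimedeanly quasi-metrisable, not transitive and not $\sigma$-orthocompact.
\end{corollary}

\begin{corollary}
There is a partial metric space whose ball topology is a non-transitive Moore space without a $\sigma$-interior-preserving base. This topology is not induced by any generalised ultrametric or generalised partial ultrametric, symmetric or not.
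\end{corollary}

We have not decided whether the partial metric example can itself be chosen completely regular. It does, however, embed in a very familiar kind of space.

\begin{example}
The {\em formal balls} of a metric space $(M,\rho)$ are the pairs $(x,r)\in M\times[0,\infty[$, ordered by $(x,r)\sqsubseteq(y,s)$ when $\rho(x,y)\leq r-s$. Edalat and Heckmann \cite{eh98} proved that they form a continuous poset, directed complete exactly when $M$ is complete, in which $(x,r)\ll(y,s)$ means $\rho(x,y)<r-s$. The sets $\{(y,s)\mid\rho(x,y)<r-s\}$ thus form a base for its Scott topology. For separable $M$ this topology is second countable, hence ultrametrisable.

Now take $M=X$ and $\rho(x,y)=\half(d(x,y)+d(y,x))$. This is a complete metric by the proof of Proposition \ref{complete}, and $d(x,y)=\rho(x,y)+w(y)-w(x)$. Under the map $y\mapsto(y,w(y))$, the basic Scott open set determined by $(x,r)$ pulls back to $\{y\mid d(x,y)<r-w(x)\}$. So this map embeds the ball topology of $p$. We conclude that {\em there is a complete metric space whose domain of formal balls has no $\sigma$-interior-preserving base for its Scott topology}, although the metric space itself has one.
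\end{example}

Finally, the theorem determines exactly for which continuous $t$-norms Stone's theorem extends to partial categories.

\begin{example}
Let $Q=([0,1],\otimes,1)$ be a continuous $t$-norm, with residuation $\Rightarrow$. It is a divisible quantale. By \cite[Section 3.3]{hs18}, a symmetric $\D(Q)$-category is a set with a symmetric $[0,1]$-valued function $C$ such that
$$C(x,y)\leq C(x,x)\quad\text{and}\quad\big(C(y,y)\Rightarrow C(x,y)\big)\otimes C(y,z)\leq C(x,z),$$
and then $C_0(x,y)=(C(x,x)\Rightarrow C(x,y))$ is a $Q$-category. The balls $\{y\mid C_0(x,y)>r\}$, for $r<1$, form a base of a topology. {\em All these topologies are ultrametrisable if and only if $1$ is a limit of idempotents $q_n<1$ of $Q$.}

Indeed, given such idempotents, the neighbournets $T_n(x)=\{y\mid C_0(x,y)\geq q_n\}$ satisfy the third condition in Definition \ref{ultra}. Otherwise there is a largest idempotent $q<1$. By the theorem of Mostert and Shields \cite{ms57}, the interval $[q,1]$ is then isomorphic to the product $t$-norm or to the \L ukasiewicz $t$-norm. In both cases there is a continuous, strictly decreasing function $\theta\colon[0,20]\to[0,1]$ with $\theta(0)=1$ and $\theta(a+b)=\theta(a)\otimes\theta(b)$ for $a+b\leq20$. It satisfies $(\theta(a)\Rightarrow\theta(b))=\theta(b-a)$ for $a\leq b$. Since $p\leq10$, the function $C=\theta\circ p$ is a symmetric $\D(Q)$-category on $X$ with $C_0=\theta\circ d$. Its topology is the ball topology of $p$, which is not ultrametrisable.
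\end{example}

\begin{thebibliography}{99}
\small

\bibitem{eh98} A. Edalat and R. Heckmann, A computational model for metric spaces, {\em Theoret. Comput. Sci.} 193 (1998), 53--73.

\bibitem{fl82} P. Fletcher and W. F. Lindgren, {\em Quasi-uniform spaces}, Lecture Notes in Pure and Applied Mathematics 77, Marcel Dekker, New York, 1982.

\bibitem{hs18} D. Hofmann and I. Stubbe, Topology from enrichment: the curious case of partial metrics, {\em Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 59 (2018), 307--353.

\bibitem{hk11} U. H\"ohle and T. Kubiak, A non-commutative and non-idempotent theory of quantale sets, {\em Fuzzy Sets and Systems} 166 (2011), 1--43.

\bibitem{jun78a} H. J. K. Junnila, {\em Covering properties and quasi-uniformities of topological spaces}, Ph.D. thesis, Virginia Polytechnic Institute and State University, 1978.

\bibitem{jun78b} H. J. K. Junnila, Neighbornets, {\em Pacific J. Math.} 76 (1978), 83--108.

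\bibitem{kof73} J. Kofner, On $\Delta$-metrizable spaces, {\em Math. Notes} 13 (1973), 168--174.

\bibitem{kof80a} J. Kofner, Quasi-metrizable spaces, {\em Pacific J. Math.} 88 (1980), 81--89.

\bibitem{kof80b} J. Kofner, On quasi-metrizability, {\em Topology Proc.} 5 (1980), 111--138.

\bibitem{kun01} H.-P. A. K\"unzi, Nonsymmetric distances and their associated topologies: about the origins of basic ideas in the area of asymmetric topology, in: {\em Handbook of the history of general topology}, Vol.~3, Kluwer, Dordrecht, 2001, 853--968.

\bibitem{kv94} H.-P. A. K\"unzi and V. Vajner, Weighted quasi-metrics, {\em Ann. New York Acad. Sci.} 728 (1994), 64--77.

\bibitem{kw99} H.-P. A. K\"unzi and S. Watson, A nontransitive space based on combinatorics, {\em Boll. Unione Mat. Ital.} (8) 2-B (1999), 315--317.

\bibitem{law73} F. W. Lawvere, Metric spaces, generalized logic, and closed categories, {\em Rend. Sem. Mat. Fis. Milano} 43 (1973), 135--166.

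\bibitem{mat94} S. G. Matthews, Partial metric topology, {\em Ann. New York Acad. Sci.} 728 (1994), 183--197.

\bibitem{ms57} P. S. Mostert and A. L. Shields, On the structure of semigroups on a compact manifold with boundary, {\em Ann. of Math.} 65 (1957), 117--143.

\bibitem{sto48} A. H. Stone, Paracompactness and product spaces, {\em Bull. Amer. Math. Soc.} 54 (1948), 977--982.

\bibitem{stu14} I. Stubbe, An introduction to quantaloid-enriched categories, {\em Fuzzy Sets and Systems} 256 (2014), 95--116.

\end{thebibliography}

\end{document}
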